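\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ov}{\overline}
\newcommand{\rt}{\rightarrow}
\newcommand{\sub}{\subseteq}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
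\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Sharp bounds in Itoh's problem]{Sharp bounds on the type in Itoh's problem for normal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A30, 13D45; Secondary 13B22, 13H10, 13H15}
\keywords{normal ideal, Hilbert coefficients, associated graded rings, Cohen-Macaulay type}

\begin{abstract}
Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq 3$ and let $\A$ be a normal $\m$-primary ideal with $e_3^\A(A)=0$. Let $\tau$ be the length of $\Ext^d_A(A/\A,A)$; for $\A=\m$ this is the type of $A$. We prove that $G_\A(A)$ is Cohen-Macaulay if $\tau\leq 6$. For every larger value of $\tau$ and every $d$ we give a counterexample with $\A=\m$. So the unrestricted statement, asserted by Puthenpurakal, is false, and six is its exact range of validity. For the integral closure filtration of an arbitrary $\m$-primary ideal we show that the exact bound is three. No bound is needed when the associated graded ring is reduced.
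\end{abstract}
\maketitle

\section{Introduction}

Let $(A,\m)$ be an analytically unramified Cohen-Macaulay local ring of dimension $d$ with residue field $k$, and let $\A$ be an $\m$-primary ideal. We write $\ov{J}$ for the integral closure of an ideal $J$ and $\ell(-)$ for length. Two graded rings are attached to $\A$:
\[
G_\A(A)=\bigoplus_{n\geq0}\A^n/\A^{n+1}\qquad\text{and}\qquad
\ov{G}_\A(A)=\bigoplus_{n\geq0}\ov{\A^n}/\ov{\A^{n+1}}.
\]
The normal Hilbert coefficients of $\A$ are defined by
\[
\ell(A/\ov{\A^{n+1}})=\sum_{i=0}^d(-1)^i\,\ov{e}_i^\A(A)\binom{n+d-i}{d-i}\qquad(n\gg0),
\]
and the powers of $\A$ give the coefficients $e_i^\A(A)$ in the same way. The ideal $\A$ is \emph{normal} if $\A^n=\ov{\A^n}$ for all $n$. The existence of such an ideal already forces $A$ to be analytically unramified \cite[9.1.1]{HS}.

Itoh \cite{It2} showed that $\ov{e}_3^\A(A)\geq0$. He conjectured that for Gorenstein $A$ equality makes $\ov{G}_\A(A)$ Cohen-Macaulay, and he proved this for $\ov{\A}=\m$. The case of normal ideals was raised in \cite[Question 4.4]{CPR1}. The known results are conveniently measured by
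\[
\tau(\A)=\ell\big(\Ext^d_A(A/\ov{\A},A)\big).
\]
This is the type of $A$ if $\ov{\A}=\m$, and it is $\ell(A/\ov{\A})$ if $A$ is Gorenstein. Itoh's theorem concerns $\tau=1$. Corso, Polini and Rossi \cite{CPR2} extended it to $\ov{\A}=\m$ in rings of type two. Work of Kummini and Masuti \cite{KM} in dimension three, and of Masuti, Ozeki, Rossi and Truong \cite{MORT}, yields the conclusion whenever $\tau\leq2$. Puthenpurakal asserted it for all Cohen-Macaulay rings, first for normal ideals \cite[Theorem 1.2]{P1} and then in general \cite{P2}.

We determine exactly the values of $\tau$ for which the conclusion holds.

\begin{theorem}\label{normal}
Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq3$ and let $\A$ be a normal $\m$-primary ideal with $e_3^\A(A)=0$. Then $G_\A(A)$ is Cohen-Macaulay under any one of the following conditions:
\begin{enumerate}[\rm (i)]
\item $\tau(\A)\leq6$;
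\item $e_0^\A(A)\leq\ell(A/\A)+8$;
\item $e_2^\A(A)\leq5$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{closure}
Let $(A,\m)$ be an analytically unramified Cohen-Macaulay local ring of dimension $d\geq3$ and let $\A$ be an $\m$-primary ideal with $\ov{e}_3^\A(A)=0$. Then $\ov{G}_\A(A)$ is Cohen-Macaulay under any one of the following conditions:
\begin{enumerate}[\rm (i)]
\item $\tau(\A)\leq3$;
\item $e_0^\A(A)\leq\ell(A/\ov{\A})+3$;
\item $\ov{G}_\A(A)$ is reduced.
\end{enumerate}
\end{theorem}

Neither theorem requires $A$ to contain a field. If $G_\m(A)$ is reduced then $\m$ is normal, so by the last condition a reduced tangent cone with $e_3^\m(A)=0$ is always Cohen-Macaulay. The next result shows that \emph{all five numerical bounds are optimal}.

\begin{theorem}\label{sharp}
Let $d\geq3$ and $r\geq0$. There are reduced Cohen-Macaulay local rings $(A,\m)$ of dimension $d$, essentially of finite type over $\C$, of each of the following kinds.
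\begin{enumerate}[\rm (1)]
\item $A$ has type $7+r$, the ideal $\m$ is normal, and $G_\m(A)$ has Hilbert series
\[
\big(1+(6+r)z+4z^3-z^4\big)/(1-z)^d.
\]
\item $A$ has type $4+r$ and $\ov{G}_\m(A)$ has Hilbert series
\[
\big(1+(4+r)z-3z^2+4z^3-z^4\big)/(1-z)^d.
\]
\end{enumerate}
In both cases $\ov{e}_3^\m(A)=0$ and $\ov{G}_\m(A)$ is not Cohen-Macaulay. For $d=3$ and $r=0$ the rings are isolated rational singularities.
\end{theorem}

Indeed, for $r=0$ the first ring has $(\tau,e_0,e_2)=(7,10,6)$ and the second has $(\tau,e_0)=(4,5)$. These rings are not Gorenstein. Our theorems give Itoh's original conjecture for $\ell(A/\ov{\A})\leq3$ and for normal ideals of colength at most six, but we do not determine the best bounds within the class of Gorenstein rings.

\begin{remark}
Theorem \ref{sharp} contradicts the main theorems of \cite{P1} and \cite{P2}, and we use no result from these papers. The argument in \cite{P1} breaks down in the proof of Theorem 7.16(6). There the $(s-1)$-st Veronese of a shifted filtration $\Hc(1)$ is taken to have the terms $\Hc_{(n+1)(s-1)}$, whereas its terms are $\Hc_{n(s-1)+1}$.
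\end{remark}

Our proofs rest on three techniques. Let $X$ be the normalized blow-up of $\A$ and $E$ its exceptional divisor.

\emph{First technique.} In dimension three the obstruction to the Cohen-Macaulay property is $M=\bigoplus_nH^1(X,\Oc_X(n))$. Following \cite{KM} we study it through a Koszul complex. We show that $M$ has a linear presentation, and we bound its relations by means of a sheaf on a projective plane. This gets within one of the optimal bounds on $\tau$.

\emph{Second technique.} In the remaining cases $E$ has a nilpotent global function. A vanishing product of such functions can be lifted to $X$ and divided by the equation of $E$. The quotient is non-zero because $X$ is regular at the generic points of $E$, and it supplies the missing unit of length.

\emph{Third technique.} The examples are cones over rational surfaces whose polarization has one base point, forced by the Cayley-Bacharach property.

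Section two fixes notation and recalls Itoh's vanishing and specialization theorems. Sections three, four and five develop the three techniques in turn. The theorems are proved in section six.

\section{Preliminaries}

Throughout this section $A$ is analytically unramified and Cohen-Macaulay of dimension $d\geq2$.

\begin{s}
Put $I_n=\ov{\A^n}$ for $n\geq 1$, $I_n=A$ for $n\leq0$, $I=I_1$ and $G=\ov{G}_\A(A)$. For a finite set of variables $T$, extension to $A(T)=A[T]_{\m A[T]}$ commutes with integral closure of ideals and affects none of our hypotheses or conclusions. We make such extensions without changing notation. In particular we assume that $\A$ has a reduction $Q=(x_1,\dots,x_d)$. Then
\[
e_0^\A(A)=\ell(A/Q),\qquad \tau(\A)=\ell\big((Q:I)/Q\big).
\]
Let $\xi_i\in G_1$ be the class of $x_i$. We abbreviate $\sum_i\xi_iN$ to $\xi N$.
\end{s}

\begin{s}\label{blowup}
\emph{The normalized blow-up.} Let $X=\Proj\bigoplus_{n\geq0}I_n$ and $E=\Proj G$. The ideal sheaf of $E$ is $\Oc_X(1)=Q\Oc_X$. The scheme $X$ is covered by the charts $\Spec O_i$, where $O_i$ is the integral closure of $A[Q/x_i]$ in $A[1/x_i]$. As $O_i$ is integrally closed in $O_i[1/x_i]$, its localization at any associated prime of $x_iO_i$ is a discrete valuation ring. So $E$ has no embedded points, and each of its generic points gives a valuation $v$, which we normalize by $v(Q)=1$. An element of $A[1/x_i]$ lies in $x_i^nO_i$ if and only if it has value at least $n$ for all $v$ centered on that chart. By the dimension formula all components of $E$ have dimension $d-1$.

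We have $H^0(\Oc_X(n))=I_n$ for all $n\in\Z$. Set
\[
M_n=H^1(\Oc_X(n)),\quad M=\bigoplus_nM_n,\quad
\Gamma_n=H^0(\Oc_E(n)),\quad \Gamma=\bigoplus_n\Gamma_n,\quad B=\Gamma_0.
\]
Since $H^0(\Oc_X)=A$, the scheme $E$ is connected, and so $B$ is an Artin local ring. The inclusion $\Oc_X(n+1)\sub\Oc_X(n)$ gives an exact sequence
\begin{equation}\label{first}
0\rt G_n\rt\Gamma_n\rt M_{n+1}\xrightarrow{u}M_n\rt H^1(\Oc_E(n))\rt H^2(\Oc_X(n+1)).
\end{equation}
For $p>0$ the module $H^p(\Oc_X(n))$ has finite length and vanishes for $n\gg0$.
\end{s}

The following is Itoh's vanishing theorem \cite[Theorem 2]{It1}. We include a short proof of the form we need.

\begin{lemma}\label{vanish}
$\Gamma_n=0$ for $n<0$. If $d\geq3$ then $M_n=0$ for $n\leq0$.
\end{lemma}
\begin{proof}
Suppose that a non-zero element of $\Gamma_n$, $n<0$, is represented by elements $f_i\in x_i^nO_i$. Let $\alpha$ be the least of the values $v(f_i)$, with $v$ centered on the $i$-th chart. Then $\alpha<n+1\leq0$, and $v(f_i-f_j)>\alpha$ on overlaps. Choose an integer $q>0$ with $q\alpha\in\Z$. Then $f_i^q\in x_i^{q\alpha}O_i$ and $v(f_i^q-f_j^q)>q\alpha$. So the $f_i^q$ define a non-zero section of $\Oc(q\alpha)$ on $E_{\rm red}$. This is impossible, since $\Oc(1)$ is ample and all components of $E$ have positive dimension.

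By (\ref{first}) the maps $M_0\rt M_{-1}\rt\cdots$ are now injective. Their direct limit is $H^1(X\setminus E,\Oc_X)=H^2_\m(A)$, which is zero for $d\geq3$.
\end{proof}

\begin{s}\label{section}
\emph{General hyperplane sections} (Itoh \cite[Theorem 1]{It2}). Extend to $A(T_1,\dots,T_d)$, put $x=\sum T_ix_i$, and let $A'=A(T)/(x)$. Primes will denote the objects attached to $\A A'$. The initial form $x^*$ is $G$-regular because $\depth G>0$. Hence the zero scheme of $x\in H^0(\Oc_X(1))$ is $\Proj\bigoplus I_nA'$. Its $i$-th chart is a localization of
\[
O_i[T]\big/\big(T_i+\textstyle\sum_{j\neq i}T_jx_j/x_i\big),
\]
a polynomial ring over $O_i$, and so is integrally closed in $A'[1/x_i]$. It follows that $I'_n=I_nA'$ for $n\gg0$. Thus $A'$ is analytically unramified, the zero scheme above is $X'$, and $\ov{e}_0,\dots,\ov{e}_{d-1}$ are the same for $A$ and $A'$. The description of the charts also shows that $E'$ is reduced if $E$ is.

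Assume $d\geq3$. From $0\rt\Oc_X(n-1)\xrightarrow{x}\Oc_X(n)\rt\Oc_{X'}(n)\rt0$ we get
\begin{equation}\label{second}
I_n\rt I'_n\rt M_{n-1}\xrightarrow{x}M_n\rt M'_n\rt H^2(\Oc_X(n-1))\xrightarrow{x}H^2(\Oc_X(n)).
\end{equation}
As $M_0=0$ we have $I'=IA'$. So $\tau$ and $\ell(A/I)$ are also unchanged. If $M'=0$, then $M=0$ by induction on $n$, and therefore $G'=G/x^*G$.
\end{s}

\begin{lemma}\label{macaulay}
Let $S=S_0[S_1]$ be a graded ring over a local ring $S_0$, with $\ell(S_n)$ finite for $n\geq1$. If $\ell(S_3)\geq3$ then $\ell(S_2)\geq3$.
\end{lemma}
\begin{proof}
Replace each $S_n$, $n\geq1$, by its associated graded module for the maximal ideal of $S_0$, and replace $S_0$ by its residue field. We obtain a standard graded algebra over a field with the same lengths in positive degrees. By Macaulay's theorem \cite[4.2.10]{BH}, $\ell(S_2)\leq2$ implies $\ell(S_3)\leq2$.
\end{proof}

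\section{A linear presentation of $M$}

Let $d\geq3$. We consider the condition
\[
H^p(\Oc_X(n))=0\quad\text{whenever }p\geq2\text{ and }n+p\geq2.\tag{$\dagger$}
\]
Let $U$ be the kernel of $(x_1,\dots,x_d)\colon M_1^d\rt M_2$, and let $P$ be the polynomial ring in $d$ variables over $A/I$. The Koszul complex of $x_1,\dots,x_d$ on $X$ is exact and locally split. Its first two syzygy sheaves are defined by
\begin{gather*}
0\rt\Zc_1\rt\Oc_X(-1)^d\rt\Oc_X\rt0,\\
0\rt\Zc_2\rt\Oc_X(-2)^{\binom d2}\rt\Zc_1\rt0.
\end{gather*}

\begin{lemma}\label{linear}
If $(\dagger)$ holds then each $M_n$ is killed by $I$, and there is an exact sequence
\[
U\otimes P(-2)\rt M_1\otimes P(-1)\rt M\rt0.
\]
In particular $M=M_1$ if $\ell(M_1)\leq1$.
\end{lemma}
\begin{proof}
The sheaf $\Zc_q$ has a finite resolution by sums of copies of $\Oc_X(-q-1)$, $\Oc_X(-q-2),\dots$. So $(\dagger)$ gives $H^2(\Zc_q(n))=0$ for $n\geq q+1$. Hence $M_{n-1}^d\rt M_n$ is onto for $n\geq2$, and
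\[
M_{n-2}^{\binom d2}\rt M_{n-1}^d\rt M_n\rt0
\]
is exact for $n\geq3$. This says that $M$ is generated in degree one and has no new relations in degrees $n\geq3$. By (\ref{first}), $M_1\cong B/G_0$ is killed by $I$. If $\ell(M_1)=1$ then, up to shift, $M$ is a finite length quotient of a polynomial ring over $k$ by linear forms. So $M=M_1$.
\end{proof}

\begin{s}\label{setup}
\emph{For the rest of this section and in the next, $d=3$ and $\ov{e}_3^\A(A)=0$.} We may assume that $x_3$ is a general element as in \ref{section}. Write $h^p$ for the length of $H^p$. The function
\[
n\mapsto\ell(A/I_n)+h^1(\Oc_X(n))-h^2(\Oc_X(n))
\]
has first difference $\chi(\Oc_E(n))$. So it is a polynomial on all of $\Z$, namely
$\ov{e}_0\binom{n+2}{3}-\ov{e}_1\binom{n+1}{2}+\ov{e}_2n-\ov{e}_3$.
It follows that $\chi(\Oc_E(-1))=\ov{e}_2$ and $h^2(\Oc_X)=\ov{e}_3=0$. Since $X$ is covered by three affine charts and $\Oc_X(1)$ is globally generated, $(\dagger)$ holds. Note that now $\Zc_2=\Oc_X(-3)$. Put
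\[
a=\ell(M_1),\qquad b=\ell(U),\qquad c=\ell(I_2/QI),\qquad L=I\cap(Q:I),
\]
and let $L_0\sub I$ be the preimage of $G_1\cap\xi B\sub\Gamma_1$.
\end{s}

The formula for $\ov{e}_2$ and the Cohen-Macaulay criterion in the next result are in \cite[Theorem 1.1]{KM}. The equality $I_2\cap Q=QI$ is due to Huneke \cite{Hun} and Itoh \cite{It1}.

\begin{proposition}\label{basic}
With hypotheses as in \ref{setup}:
\begin{enumerate}[\rm (1)]
\item For $n\geq0$ we have $\Gamma_n/G_n\cong M_{n+1}$, $H^1(\Oc_E(n))\cong M_n$ and $H^2(\Oc_E(n))=0$.
\item The subring $B[\xi]$ of $\Gamma$ is a polynomial ring over $B$, and $I_2\cap Q=QI$.
\item $\ov{e}_2=b+c$ and $I_3\sub QI$.
\item $Q\sub L_0\sub L$ and $\ell(L_0/Q)=b+c$.
\item $I_3/QI_2$ is isomorphic to the kernel of the Koszul map $M_1^3\rt M_2^3$.
\item If $a=0$ then $G$ is Cohen-Macaulay.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{linear}, $uM_{n+1}=QM_n=0$ in $M_n$ for $n\geq1$, and $M_0=0$. Now use (\ref{first}) and $(\dagger)$.

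(2) Let $\Gamma'$ be the ring attached to $A/(x_3)$. Taking sections in the Koszul complex on $E'$ shows that $\xi_1,\xi_2$ have no higher Koszul homology on $\Gamma'$. By Lemma \ref{vanish}, $\Gamma'$ is non-negatively graded. So $\xi_1,\xi_2$ form a regular sequence on $\Gamma'$, and they are algebraically independent over $\Gamma'_0$. The map $B\rt\Gamma'_0$ is injective since $\Gamma_{-1}=0$. Thus a form over $B$ which vanishes at $\xi$ is divisible by the third variable. As $\xi_3$ is $\Gamma$-regular, the form is zero by induction on its degree. The case of linear forms over $A/I$ gives $I_2\cap Q=QI$.

(3) Since $H^1(\Oc_X)=H^2(\Oc_X)=0$ we have
\[
H^1(\Zc_1(2))\cong H^2(\Oc_X(-1))\cong H^2(\Oc_E(-1)).
\]
By Lemma \ref{vanish} and (\ref{first}), $\Oc_E(-1)$ has no other cohomology. So these modules have length $\ov{e}_2$. The exact sequence $0\rt I_2/QI\rt H^1(\Zc_1(2))\rt U\rt0$ gives $\ov{e}_2=b+c$. Restricting the Koszul complex to $E$, we see that the injection $I_2/QI\rt H^2(\Oc_E(-1))$ factors through $\Gamma_2/\xi\Gamma_1$. Therefore
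\begin{equation}\label{inject}
I_2/QI\rt\Gamma_2/\xi\Gamma_1\quad\text{is injective.}
\end{equation}
In particular $I_3\sub QI$.

(4) The image of $IL_0$ in $\Gamma_2$ lies in $\xi\Gamma_1$. So $IL_0\sub QI$ by (\ref{inject}), and $L_0\sub L$. By (1) and (2) the map $\xi B/\xi G_0\rt\Gamma_1/G_1$ is the map $M_1^3\rt M_2$. Its kernel is $L_0/(Q+I_2)$, which thus has length $b$. By (2), $(Q+I_2)/Q$ has length $c$.

(5) We have $I_n/QI_{n-1}\cong\ker\big(H^1(\Zc_1(n))\rt M_{n-1}^3\big)$. For $n\geq3$ the module $H^1(\Zc_1(n))$ is the cokernel of $M_{n-3}\rt M_{n-2}^3$. Take $n=3$.

(6) Here $M=0$, so $I_n=QI_{n-1}$ for $n\geq3$ by the proof of (5). Then $\ell(G/\xi G)=\ell(A/(Q+I_2))+c=\ell(A/Q)$, which is the multiplicity of $G$.
\end{proof}

\begin{lemma}\label{steiner}
Suppose $a\geq1$. Then $b\geq a+2$. If $b=a+2$ and $a\geq2$, then $I_3=QI_2$.
\end{lemma}
\begin{proof}
As $M$ has finite length, Lemma \ref{linear} gives an exact sequence of sheaves on the projective plane over $A/I$:
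\[
0\rt\Kc\rt U\otimes\Oc(-2)\rt M_1\otimes\Oc(-1)\rt0.
\]
The last two terms have filtrations by line bundles on $\PP^2_k$. So $\Kc$ is zero or maximal Cohen-Macaulay, and its generic length is $b-a$. Moreover $H^1(\Kc(n))=M_n$ for all $n$, and $H^0(\Kc(2))=0$.

A sheaf whose only associated point is the generic one, and which has generic length one, is killed by $\m$. It is therefore torsion-free of rank one on $\PP^2_k$, and it is a line bundle if it is Cohen-Macaulay. As $H^1(\Kc(1))\neq0$, we conclude that $b-a\geq2$.

The kernel of $(M_1\otimes P_1)^3\rt M_1\otimes P_2$ is $M_1^3$, embedded by the Koszul map. Its intersection with $U^3$ is $H^0(\Kc(3))$. So $H^0(\Kc(3))\cong I_3/QI_2$ by \ref{basic}(5). Suppose that this module is non-zero and that $b-a=2$. A non-zero section killed by $\m$ gives an injection $\Oc_{\PP^2_k}(-3)\rt\Kc$. The saturation of its image is Cohen-Macaulay by the depth lemma, so it is a line bundle on $\PP^2_k$. It equals the image, because $H^0(\Kc(2))=0$. Hence there is an exact sequence
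\[
0\rt\Oc_{\PP^2_k}(-3)\rt\Kc\rt\Ic_Z(q)\rt0
\]
with $Z\sub\PP^2_k$ finite and $q\in\Z$. The function $h^1(\Ic_Z(n))$ is non-increasing, and $H^1(\Kc)=0$. Therefore
\[
a=h^1(\Ic_Z(q+1))\leq h^1(\Ic_Z(q))\leq h^2(\Oc_{\PP^2_k}(-3))=1.\qedhere
\]
\end{proof}

\section{An extra element of $Q:I$}

By \ref{basic}(4) we have $\ell(L/Q)\geq b+c$. We now show that the inequality is strict in the two cases which decide the optimal bounds.

\begin{theorem}\label{extra}
With hypotheses as in \ref{setup}, suppose that $a=1$ and that either
\begin{enumerate}[\rm (a)]
\item $c=0$, or
\item $c=3$, $I_2=I^2$ and $I_3=I^3$.
\end{enumerate}
Then $\ell(L/Q)\geq c+4$.
\end{theorem}
\begin{proof}
By Lemma \ref{linear}, $M=M_1\cong k$. So $b=3$ and $\Gamma_n=G_n$ for $n\geq1$. Suppose the assertion fails. Then $L=L_0$. As $I_3\sub Q$, this implies:
\begin{equation}\label{socle}
\text{if }g\in\Gamma_1\text{ and }g\Gamma_1\sub\xi\Gamma_1,\text{ then }g\in\xi B.
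\end{equation}
Let $\n$ be the maximal ideal of $B$. The $B$-module $H^1(\Oc_E(1))$ has length one over $A$. So it is killed by $\n$, and $B/\n=k$. As $B\neq G_0$, we have $\n\neq0$.

\emph{Step 1: $\n\Gamma=\n[\xi]$.}
The Koszul complex on $E$ and \ref{basic}(1) give isomorphisms of $B$-modules
\[
\Gamma_n/\xi\Gamma_{n-1}\cong\operatorname{coker}\big(H^1(\Oc_E(n-3))\rt H^1(\Oc_E(n-2))^3\big)\qquad(n\geq3).
\]
Thus $\Gamma_3/\xi\Gamma_2\cong(B/\n)^3$, and $\Gamma_n=\xi\Gamma_{n-1}$ for $n\geq4$. Note also that the nilpotent elements of the polynomial ring $B[\xi]$ are those of $\n[\xi]$.

In case (a), $\Gamma_2=\xi\Gamma_1$, so $\Gamma_1=\xi B$ by (\ref{socle}). Hence $\Gamma$ is generated as a $B[\xi]$-module by $1$ and $\Gamma_3$. Also $\n\Gamma_3\sub\xi\Gamma_2\sub B[\xi]$. So the nilpotent ideal $\n\Gamma$ lies in $B[\xi]$, and it equals $\n[\xi]$.

In case (b), $\Gamma=B[\Gamma_1]$. The algebra $\Gamma/(\xi,\n)\Gamma$ has dimension three in degree three. By Lemma \ref{macaulay} it has dimension at least three in degree two. Since $\ell(\Gamma_2/\xi\Gamma_1)=c=3$, we get $\n\Gamma_2\sub\xi\Gamma_1$. Now (\ref{socle}) gives $\n\Gamma_1\sub\xi B$, and nilpotence gives $\n\Gamma_1=\xi\n$. The claim follows, as $\Gamma_1$ generates $\Gamma$.

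Let $D\sub E$ be the subscheme defined by $\n\Oc_E$, and let $\Jc\sub\Oc_X$ be its ideal sheaf. By Step 1 the direct image of $\n\Oc_E$ on $\Proj B[\xi]$ is $\n\otimes_B\Oc$. So the sections of its twists form $\n[\xi]$, and no twist has first cohomology. Therefore
\[
\Delta:=\bigoplus_nH^0(\Oc_D(n))=\Gamma/\n[\xi]\supseteq k[\xi].
\]

\emph{Step 2: there is a non-zero $\Gamma$-linear map $\beta\colon\n\Gamma\rt\Delta$ of degree one.}
Let $s\geq1$ be maximal with $\n^s\neq0$. As $E$ has no embedded points, $\n^s\Oc_E$ is non-zero at some generic point of $E$. Let $v$ be the valuation there and put $\alpha=v(\Jc)$. Then $s\alpha<1$, and some $\eta\in\n$ has local lifts $\tilde\eta\in\Jc$ of value $\alpha$.

Let $\zeta$ be a local section of $\n\Oc_E$, with lift $\tilde\zeta\in\Jc$. Since $\n^{s+1}=0$, the product $\tilde\eta^s\tilde\zeta$ lies in $\Oc_X(1)$. A different choice of lifts changes it by an element of $\Jc\Oc_X(1)$. So we obtain an $\Oc_E$-linear map
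\[
\n\Oc_E\rt\Oc_X(1)/\Jc\Oc_X(1)=\Oc_D(1),\qquad\zeta\mapsto\tilde\eta^s\tilde\zeta.
\]
Let $\beta$ be the induced map on sections of all twists. We have $\beta(\eta)\neq0$, because
\[
v(\tilde\eta^{s+1})=(s+1)\alpha<1+\alpha=v(\Jc\Oc_X(1)).
\]

\emph{Step 3: the contradiction.}
Put $W=\beta(\n)\sub\Delta_1$. By Step 1 the image of $\beta$, which is an ideal of $\Delta$, equals $W\cdot k[\xi]$. In particular $W\Delta_1\sub\xi W$. If $g\in\Gamma_1$ lifts an element of $W$, then $g\Gamma_1\sub\xi\Gamma_1+\n[\xi]_2=\xi\Gamma_1$, and so $g\in\xi B$ by (\ref{socle}). Thus $W\sub k[\xi]_1$ and $W\Delta\sub k[\xi]$.

It follows that the $k[\xi]$-module $\Gamma/B[\xi]=\Delta/k[\xi]$ is killed by the non-zero linear form $\beta(\eta)$. Its associated sheaf $\mathcal F$ is therefore a coherent sheaf on a line. For $n\geq0$ we have $H^1(\mathcal F(n))\cong H^1(\Oc_E(n))\cong M_n$. So $H^1(\mathcal F)=0$ and $H^1(\mathcal F(1))\neq0$. This is impossible on a line.
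\end{proof}

\section{Cones with a base point}

In this section we work over $\C$ and construct the basic examples. The two cases, $\nu=3$ and $\nu=5$, are treated together.

\begin{s}\label{bott}
Let $V=\C^\nu$, let $\GG$ be the Grassmannian of two-dimensional quotients of $V$, and let $\Vc$ be the universal quotient bundle, so that $\det\Vc=\Oc(1)$. If $\nu=3$ let $\Sigma=\GG=\PP^2$. If $\nu=5$ let $\Sigma$ be a smooth intersection of $\GG$ with four hyperplanes, a del Pezzo surface of degree five. The canonical bundle $\omega$ of $\Sigma$ is $\Oc(-3)$, respectively $\Oc(-1)$.

Bott's theorem \cite{Bo} describes the cohomology of $S^m\Vc(-q)$ on $\GG$ for $m\geq0$ as follows. For $q=0$ there is only $H^0=S^mV$. For $1\leq q\leq\nu-2$ there is none. For $q=\nu-1,\nu$ there is at most $H^{\nu-2}$, except for the canonical bundle, $(m,q)=(0,\nu)$, which has only top cohomology. Using the Koszul resolution of $\Oc_\Sigma$ when $\nu=5$, we obtain on $\Sigma$:
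\begin{enumerate}[\rm (a)]
\item $S^mV\rt H^0(S^m\Vc)$ is onto and $H^i(S^m\Vc)=0$ for $i>0$, $m\geq0$;
\item $H^2(S^m\Vc\otimes\omega)=0$ for $m\geq1$;
\item if $\nu=5$, then $H^1(S^m\Vc\otimes\omega)=0$ for $m\geq0$.
\end{enumerate}
\end{s}

\begin{s}\label{points}
Let $\sigma$ be a general section of the globally generated bundle $\Vc\otimes\omega^{-1}$ on $\Sigma$. Its zero scheme $Z$ is reduced, and consists of $c_2(\Vc)-c_1(\Vc)\cdot\omega+\omega^2$ points. This number is $1+3+9=13$, respectively $2+5+5=12$. Put $\Nc=\omega^{-1}(1)$. The Koszul complex of $\sigma$ and its symmetric powers are exact sequences
\begin{equation}\label{sym}
0\rt S^{j-1}\Vc\otimes\omega\rt S^j\Vc\rt\Ic_Z^j\Nc^j\rt0\qquad(j\geq1).
\end{equation}
So $V$ generates $\Ic_Z\Nc$. By \ref{bott}, the only non-zero higher cohomology of the sheaves $\Ic_Z^j\Nc^j$, $j\geq0$, is $H^1(\Ic_Z\Nc)=\C$.

Fix $p\in Z$ and put $Z_0=Z\setminus\{p\}$. We use the Cayley-Bacharach argument of \cite{GH}. By Serre duality $\Ext^1(\Ic_{Z_0}\Nc,\omega)$ is a subspace of the line $\Ext^1(\Ic_Z\Nc,\omega)$. It does not contain the class of (\ref{sym}) for $j=1$, since that sequence does not split near $p$. So $H^1(\Ic_{Z_0}\Nc)=0$. Now the sequences
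\[
0\rt\Ic_Z^j\Nc^j\rt\Ic_{Z_0}^j\Nc^j\rt\Oc_\Sigma/\Ic_p^j\rt0
\]
show the following, where $R_j=H^0(\Ic_{Z_0}^j\Nc^j)$:
\begin{enumerate}[\rm (a)]
\item $H^i(\Ic_{Z_0}^j\Nc^j)=0$ for $i>0$, $j\geq0$;
\item the elements of $R_1$ vanish at $p$, and generate $\Ic_p$ near $p$;
\item $R_j\rt\Oc_\Sigma/\Ic_p^j$ is onto for $j\geq2$.
\end{enumerate}
\end{s}

Let $Y$ and $Y'$ be the blow-ups of $\Sigma$ at $Z_0$ and at $Z$. Let $\Lc=\Ic_{Z_0}\Nc\cdot\Oc_Y$ and $\Hc=\Ic_Z\Nc\cdot\Oc_{Y'}$. The pairs $(Y',\Hc)$ are known: for $\nu=3$ we get one of the triple planes of \cite{FPV}, and for $\nu=5$ Okonek's special rational surface of degree eight in $\PP^4$ \cite{Ok}.

\begin{lemma}\label{ample}
$\Hc$ and $\Lc$ are ample.
\end{lemma}
\begin{proof}
The surface $Y'$ is the divisor in $\PP(\Vc|_\Sigma)$ defined by $\sigma$, and $\Hc$ is the pull-back of $\Oc(1)$ under $\PP(\Vc|_\Sigma)\rt\PP(V)$. A fibre of this map is the intersection of $\Sigma$ with a linear space $\PP^{\nu-2}\sub\GG$. So the fibres of positive dimension are lines $\Lambda\sub\Sigma$. They form a two-dimensional family if $\nu=3$ and a finite set if $\nu=5$. The restriction $V\otimes H^0(\omega^{-1})\rt H^0(\omega^{-1}|_\Lambda)$ to such a fibre is onto. Hence containing it imposes four, respectively two, conditions on $\sigma$. So for general $\sigma$ the map $Y'\rt\PP(V)$ is finite, and $\Hc$ is ample.

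The pull-back of $\Lc$ to $Y'$ is $\Hc$ twisted by the exceptional curve over $p$. So $\Lc$ has positive degree on every curve of $Y$, and $\Lc^2=\Hc^2+1$. The Nakai criterion applies.
\end{proof}

\begin{s}\label{cone}
Let $R=\bigoplus_{j\geq0}R_j=\bigoplus_{j\geq0}H^0(Y,\Lc^j)$ and $\m=R_+$. By Lemma \ref{ample} and \ref{points}(a), $R$ is a three-dimensional normal domain with an isolated rational singularity. In particular it is Cohen-Macaulay. We have $(\Lc^2,\Lc\cdot\omega_Y)=(4,0)$, respectively $(9,1)$. By Riemann-Roch the Hilbert series of $R$ is $h_R(z)/(1-z)^3$, where
\[
h_R=1+3z^2\quad(\nu=3),\qquad h_R=1+2z+6z^2\quad(\nu=5).
\]
\end{s}

\begin{proposition}\label{series}
The Hilbert series of $\ov{G}_\m(R)$ is
\[
\big(h_R(z)+1-(1-z)^4\big)/(1-z)^3.
\]
If $\nu=5$ then $\m$ is normal.
\end{proposition}
\begin{proof}
Let $R_{j,\rho}\sub R_j$ be the space of sections of order at least $\rho$ at $p$, and put
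\[
F_n=\bigoplus_{j\geq n}R_{j,2n-j}.
\]
This is the intersection of two valuation ideals, for the valuations which take the values $j$ and $j+\operatorname{ord}_pf$ on $0\neq f\in R_j$. So the $F_n$ form a multiplicative filtration by integrally closed ideals. By \ref{points}(b), $F_1=\m$. Hence $\ov{\m^n}\sub F_n$.

We claim that for $0\leq\rho<j$ and $q=\lfloor(j-\rho)/2\rfloor$,
\[
R_{j,\rho}\sub\m^{\rho+q}+R_{j,\rho+1}.
\]
This is trivial for $j=1$. For $j\geq2$ choose $f_2\in R_2$ and $f_3\in R_3$ which do not vanish at $p$. Consider the space $R_1^\rho f_2^q$ if $j-\rho$ is even, the space $R_1^{\rho-1}R_{2,1}f_2^q$ if $j-\rho$ is odd and $\rho>0$, and the space $\C f_3f_2^{q-1}$ otherwise. It lies in $\m^{\rho+q}\cap R_{j,\rho}$. By \ref{points}(b),(c) it realizes every leading form of order $\rho$ at $p$. This proves the claim. Since $\rho+q=\lfloor(j+\rho)/2\rfloor$, repeated use of the claim gives
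\[
F_n\sub\m^n+\sum_{j\geq n}R_{j,j}.
\]
Now $R_{j,j}=H^0(Y',\Hc^j)$, and $R_1$ generates $\Hc$. So $\bigoplus R_{j,j}$ is finite over $\C[R_1]$, and $R_{j,j}\sub\ov{\m^j}$. Thus $F_n=\ov{\m^n}$. If $\nu=5$, then $R_{j,j}=R_1^j$ by (\ref{sym}) and \ref{bott}(a),(c), and so $F_n=\m^n$.

For $n\geq2$, \ref{points}(c) gives
\[
\ell(R/F_n)=\sum_{j<n}\dim R_j+\sum_{j=n}^{2n-1}\binom{2n-j+1}{2}=\sum_{j<n}\dim R_j+\binom{n+2}{3}.
\]
For $n=1$ the right side is $2$ and the left side is $1$. Hence
$\sum_{n\geq0}\ell(R/F_{n+1})z^n=(h_R+1)/(1-z)^4-1$, as required.
\end{proof}

\section{Proofs of the main theorems}

\begin{s}\label{reduce}
Suppose $d\geq3$, $\ov{e}_3^\A(A)=0$, and $G$ is not Cohen-Macaulay. Let $A=A^{(d)},A^{(d-1)},\dots,A^{(3)}$ be successive general hyperplane sections. By \ref{section} they have the same $\tau$, $\ell(A/I)$, $e_0$, $\ov{e}_2$ and $\ov{e}_3$. If $a=0$ for $A^{(3)}$, then Lemma \ref{linear}, \ref{basic}(6) and the last sentence of \ref{section} show that $G$ is Cohen-Macaulay. So $a\geq1$.

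In the next three proofs $I_n,Q,L,a,b,c$ refer to $A^{(3)}$. We have
\begin{equation}\label{lengths}
\tau(\A)\geq\ell(L/Q),\qquad e_0^\A(A)-\ell(A/\ov{\A})=\ell(I/L)+\ell(L/Q).
\end{equation}
\end{s}

\begin{proof}[Proof of Theorem \ref{closure}]
Suppose that $G$ is not Cohen-Macaulay and apply \ref{reduce}. If $a\geq2$ or $c\geq1$, then $\ell(L/Q)\geq b+c\geq4$ by \ref{basic}(4) and Lemma \ref{steiner}. If $a=1$ and $c=0$, then $\ell(L/Q)\geq4$ by Theorem \ref{extra}. By (\ref{lengths}), both (i) and (ii) fail.

Suppose (iii) holds. By \ref{section} the exceptional divisor $E$ of $A^{(3)}$ is reduced. So $B$ is a field and $G_0=k$. Now $H^1(\Oc_E(1))$ is a vector space over $B$. By \ref{basic}(1) its dimension over $k$ is $a=[B:k]-1$. This forces $a=0$, a contradiction.
\end{proof}

A hyperplane section of a normal ideal need not be normal. The following lemma recovers as much normality as we need.

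\begin{lemma}\label{cube}
In the situation of \ref{reduce}, suppose that $\A$ is normal and $a=1$. Then $I_3=I^3$ in $A^{(3)}$.
\end{lemma}
\begin{proof}
We show by ascending induction on $i$ that, for $A^{(i)}$, either $M=0$, or else $M=M_1\cong k$ and $(\dagger)$ holds. For $i=3$ this follows from Lemma \ref{linear}.

Let $i>3$, let primes refer to $A^{(i-1)}$, and suppose $M\neq0$. By (\ref{second}) the non-zero module $M/xM$ embeds in $M'$. So the second alternative holds for $A^{(i-1)}$, the map $M\rt M'$ is onto, and $M_1\cong k$. The map
\[
x\colon H^p(\Oc_X(n))\rt H^p(\Oc_X(n+1))
\]
is then injective for $p=2$, by (\ref{second}). It is also injective for $p\geq3$ and $n+p\geq2$, by $(\dagger)$ for $X'$. Serre vanishing gives $(\dagger)$ for $X$, and Lemma \ref{linear} gives $M=M_1$.

Thus $M_2=0$ for every $i$. By (\ref{second}), $\ov{\A^3A^{(i)}}$ generates $\ov{\A^3A^{(i-1)}}$ at every step. As $\ov{\A^3}=\A^3$, the result follows.
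\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Suppose that $G_\A(A)$ is not Cohen-Macaulay and apply \ref{reduce}. We prove
\begin{equation}\label{goal}
b+c\geq6,\qquad\ell(L/Q)\geq7,\qquad\ell(I/L)\geq2.
\end{equation}
By \ref{basic}(3) and (\ref{lengths}) this contradicts each of (i), (ii) and (iii).

By \ref{section}, $I_n=I^n$ for $n\gg0$, so $E=\Proj G_I(A^{(3)})$. As $B\neq A^{(3)}/I$, the ring $G_I(A^{(3)})$ has depth at most one. This has two consequences. First, $I^3\neq QI^2$. Otherwise, as $I^2\cap Q=QI$, that ring would be Cohen-Macaulay by the Valabrega-Valla criterion \cite{VV}. Second,
\[
c\geq c_0:=\ell(I^2/QI)\geq2.
\]
Here we use the solution of Sally's conjecture for $\m$-primary ideals \cite{Ro} (see also \cite{CPV}, \cite{Huc}): in a Cohen-Macaulay local ring of dimension $d$, if $Q$ is a minimal reduction of $I$ and $\ell(I^2/QI)\leq1$, then the associated graded ring of $I$ has depth at least $d-1$.

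If $\ell(I/L)\leq1$, write $I=L+(g)$ with $\m g\sub L$. Then $I^2+Q=(g^2)+Q$ and $\m g^2\sub Q$, so $c_0\leq1$. Hence $\ell(I/L)\geq2$. For the other two inequalities recall that $\ell(L/Q)\geq b+c$.

\emph{Case 1: $a\geq2$.} We show that $b+c\geq7$. If not, Lemma \ref{steiner} gives $a=2$, $b=4$, $c=c_0=2$ and $I_3=QI_2$. But $c=c_0$ means $I_2=I^2$. So $I^3=QI^2$, which was excluded.

\emph{Case 2: $a=1$.} Here $M=M_1$ and $b=3$. By Lemma \ref{cube} and \ref{basic}(5),
\[
\ell(I^3/QI^2)\geq\ell(I_3/QI_2)=3.
\]
Lemma \ref{macaulay}, applied to $A^{(3)}\oplus\bigoplus_{n\geq1}I^n/QI^{n-1}$, gives $c\geq c_0\geq3$. So $b+c\geq6$. If $c\geq4$ then $b+c\geq7$. If $c=3$ then $I_2=I^2$, and Theorem \ref{extra} gives $\ell(L/Q)\geq7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For both numerators $h(z)$ in the statement we have $\ov{e}_3=h'''(1)/6=0$. Both have a negative coefficient, so the graded rings are not Cohen-Macaulay. It remains to construct the rings.

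\emph{The case $d=3$, $r=0$.} Let $A=R_\m$, with $R$ as in \ref{cone}. Take $\nu=5$ for (1) and $\nu=3$ for (2). Proposition \ref{series} gives everything except the type. If $\nu=3$ the multiplicity is five, so the type is at most four. It equals four by Theorem \ref{closure}. If $\nu=5$ then $\ell(\m/Q)=9$ and $L=Q:\m$. So the type is seven by (\ref{goal}).

\emph{The case $d=3$, $r>0$.} Restriction to an exceptional curve of $Y\rt\Sigma$ is a graded homomorphism $R\rt\C[y_1,y_2]$. It is onto, since $V$ generates $\Ic_Z\Nc$. Let $\tilde R$ be the subring of $R\times\prod_{i=1}^r\C[y_1,y_2,w_i]$ of tuples whose entries have the same image in $\C[y_1,y_2]$, where $w_i$ has degree one and maps to zero. Then
\[
\tilde R=R\oplus\w,\qquad\w=\bigoplus_{i=1}^rw_i\C[y_1,y_2,w_i].
\]
This ring is reduced. It is Cohen-Macaulay, because $\w$ and $\tilde R/\w=R$ are Cohen-Macaulay modules of dimension three. Its graded maximal ideal $\tilde\m$ satisfies $\tilde\m^n=\m^n\oplus\w_{\geq n}$. The ideal $F_n\oplus\w_{\geq n}$ is the intersection of $\tilde R_{\geq n}$ with the preimage of $F_n$. So it is integrally closed, and it is the integral closure of $\tilde\m^n$. Hence normality of the maximal ideal is preserved, and the numerator of the Hilbert series increases by $rz$.

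Let $Q$ be a minimal reduction of the maximal ideal of $\tilde A=\tilde R_{\tilde\m}$. It generates the maximal ideal of each of the $r$ regular components. So there is an exact sequence
\[
0\rt\C^r\rt\tilde A/Q\rt A/QA\rt0.
\]
The embedding dimensions of these two Artin rings differ by $r$. Thus the kernel $\C^r$ meets the square of the maximal ideal trivially, and the socle of $\tilde A/Q$ is the full preimage of the socle of $A/QA$. The type therefore increases by $r$.

\emph{The case $d>3$.} Adjoin $d-3$ variables and localize at the origin. The type is unchanged. Before localization, the extended Rees algebra of the maximal ideal and its integral closure in the Laurent polynomial ring are both replaced by polynomial extensions. So normality and the numerator of the Hilbert series are unchanged too.
\end{proof}

\begin{remark}
All the rings of Theorem \ref{sharp} satisfy $\ov{e}_2=\ov{e}_1-e_0+\ell(A/\m)+1$ and $\ov{e}_3=0$. So the exceptional case analysed in \cite[Section 4]{MORT} does occur, even for a normal maximal ideal.
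\end{remark}

\end{document}
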